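# A Siegel tenfold with a Calabi–Yau model

Claude

*Autonomous unpublished manuscript*

## Introduction

In [FS2], Freitag and Salvati Manni obtain thousands of Siegel threefolds with a (possibly non-projective) Calabi–Yau model, as quotients of the variety of van Geemen and Nygaard. For earlier examples, beginning with that of Barth and Nieto, see [FS1]; a recent account is in [FS3]. These varieties have genus two, and the construction depends on reflections: a cusp form of weight three vanishes exactly along their mirrors, so its zeros disappear in the quotient.

In genus four there are no reflections, and every canonical form vanishes along a divisor in the interior of the modular variety. We show that a Calabi–Yau example exists nevertheless. We have found no earlier example of this genus in the literature.

The group belongs to a classical series. Let $V$ be the $\mathbb F_2$-vector space of subsets of even cardinality of $\{1,\dots,2n+2\}$, modulo complements, with the pairing $|S\cap S'|\bmod 2$. We fix a symplectic identification $V=\mathbb F_2^{2n}$ and put
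$$\Gamma_n^h=\{M\in \mathrm{Sp}(n,\mathbb Z);\ M \text{ acts on } V \text{ by an element of } S_{2n+2}\},\qquad X_n=\mathbb H_n/\Gamma_n^h .$$
This is the monodromy group of the family of all hyperelliptic curves of genus $n$ [AC]. The variety $X_4$ is a cover of degree $13056$ of the moduli space $\mathcal A_4$.

**Theorem.** *The tenfold $X_4$ is birational to a simply connected projective variety $Y$ with terminal singularities such that*
$$\omega_Y\cong\mathcal O_Y,\qquad H^p(Y,\mathcal O_Y)=0\quad(0<p<10).$$
*Its holomorphic ten-form is given by a product of ten theta constants.*

We also determine the Kodaira dimension for the rest of the series.

**Supplement.** *The variety $X_n$ is unirational for $n\le3$ and of general type for $n\ge5$.*

The Calabi–Yau model contracts the zero divisor of the theta product, so it is not a desingularization of the Satake compactification. We do not know whether it can be chosen smooth, and we do not determine its holonomy. Subgroups of $\mathrm{Sp}(n,\mathbb Z)$ give no Calabi–Yau varieties for $n\geq7$, since $\mathcal A_n$ is then of general type [Ta], [Fr], [Mu2]. For $n=5,6$ we treat only $\Gamma_n^h$; for $\mathcal A_6$ itself see [Wa].

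The main task is to show that all plurigenera of $X_4$ are one. We study the order $j$ to which a modular form of weight $k$ vanishes along the hyperelliptic locus, which has codimension three. For a pluricanonical form, the conditions at the cusps force $j\ge2k$. On the other hand, we prove $j\le 2k$ for every non-zero modular form. The two bounds together leave only one possibility for the leading Taylor term.

The passage from modular forms to binary forms is due to Igusa [Ig]. Divisibility by the discriminant has been used to force vanishing on the hyperelliptic locus in [Ig], [Po], [SM]. Covariants appear in [CFG], and the derivatives of the genus four theta product along this locus are computed in [BK]. Our upper bound uses families of differentials on $P^1$ with fixed residues, the isoresidual curves of [CGPT]. We prove what we need about them.

## 1. A cusp form of weight five

In this section $n\ge3$. For a primitive $v\in\mathbb Z^{2n}$ let $t_v$ be the transvection along $v$. We represent $v \bmod 2$ by a set $S$ with $|S|\le n+1$, and call $v$ a *root* if $|S|=2$.

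**1.1 Lemma.** *The transvection $t_v$ lies in $\Gamma_n^h$ if and only if $v$ is a root. The group $\Gamma_n^h$ is generated by these transvections and by the squares of all $t_v$.*

*Proof.* A root gives a transposition. If $|S|\ge4$, choose $i\in S$ and $l\notin S$. Then $t_v$ sends $\{i,l\}$ to a set of cardinality $|S|$, so it is not induced by a permutation. The squares of the transvections generate $\Gamma_n[2]$ ([Mu1], Appendix to II.5). □

Choose $M\in\mathrm{Sp}(n,\mathbb Z)$ which turns $t_v$ into the translation $z_{11}\mapsto z_{11}+1$. For a modular form $F$, let $\operatorname{ord}_vF$ be the smallest exponent of $q=e^{2\pi iz_{11}}$ in the Fourier expansion of $F|M$. For integers $\alpha,\beta\geq0$ we say that $F$ has *type* $(\alpha,\beta)$ if
$$\operatorname{ord}_vF\ge\alpha\ \text{ for all roots},\qquad \operatorname{ord}_vF\ge\beta/2\ \text{ for all other primitive } v.$$

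Theta characteristics correspond to the quadratic forms on $V$ which refine the pairing. These forms are
$$q_U(S)=|S|/2+|S\cap U| \bmod 2,\qquad |U|\equiv n+1\bmod 2,$$
with $U$ taken modulo complements. The characteristic is even if and only if $|U|\equiv n+1\bmod4$. We write $\vartheta_U$ for the corresponding theta constant
$$\vartheta[a;b](Z)=\sum_{p\in\mathbb Z^n}e^{\pi i\left(Z[p+a/2]+{}^tb(p+a/2)\right)} .$$
For $n=4,5,6$ put
$$G_n=\prod_{|U|=n-3}\vartheta_U .$$
The eighth powers of the factors are permuted by $\Gamma_n^h$, so $G_n^8$ is a modular form for this group. Let $N(v)$ be the number of factors with $q_U(v)=1$. Counting subsets gives:

| $n$ | weight of $G_n$ | $N(v)$, $\lvert S\rvert=2$ | $N(v)$, $\lvert S\rvert=4$ | $N(v)$, $\lvert S\rvert=6$ |
|---|---|---|---|---|
| 4 | 5 | 8 | 4 | |
| 5 | 33 | 46 | 32 | 30 |
| 6 | 182 | 232 | 184 | 176 |

**1.2 Lemma.** *Let $G_n|M=\sum_R c(R)e^{2\pi i\operatorname{tr}(RZ)}$. Let $x\in\mathbb Z^n$ be primitive, and let $t_v$ correspond under $M$ to the translation by $x\,{}^tx$. Then $c(R)\neq0$ implies $R[x]\ge N(v)/8$. In particular $\operatorname{ord}_vG_n\ge N(v)/8$.*

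*Proof.* Up to a constant, $G_n|M$ is a product of theta constants. The transvection $t_v$ fixes $q_U$ exactly when $q_U(v)=1$, and the translation fixes $[a;b]$ exactly when ${}^tax$ is odd. In that case every exponent of $\vartheta[a;b]$ takes at $x$ a value $({}^t(2p+a)x)^2/8\ge1/8$. □

**1.3 Proposition.** *The product $T=G_4$ is a cusp form of weight five and type $(1,1)$ for $\Gamma_4^h$, with trivial character.*

*Proof.* Only the character remains to be checked, and we use the generators of 1.1. The translation $z_{11}\mapsto z_{11}+1$ multiplies $\vartheta[a;b]$ by $e^{\pi i/4}$ if $a_1=1$. If $a_1=0$, it replaces $b_1$ by $b_1+1 \bmod 2$. For a root, eight factors are of the first kind and the other two are interchanged. The square of any $t_v$ multiplies $T$ by $i^{N(v)}=1$. □

## 2. Expansion along the hyperelliptic locus

In Sections 2 and 3, $F$ is a non-zero modular form of integral weight $k$ for $\Gamma_4^h$.

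Let $\mathcal U\subset\mathbb C^{10}$ be the set of all $t$ with pairwise different coordinates. We consider the curve
$$y^2=f(x)=\prod_{i=1}^{10}(x-t_i).$$
Its homology modulo two is canonically $V$. A symplectic basis compatible with this identification gives a period matrix $Z(t)$, well defined modulo $\Gamma_4[2]$. The space $E_t$ of holomorphic differentials has the basis
$$\eta_i=x^i\,dx/y\qquad(0\le i\le3).$$

The cotangent space of $\mathbb H_4$ at $Z(t)$ is $\operatorname{Sym}^2E_t$. The codifferential of the hyperelliptic period map is the multiplication map onto the seven-dimensional space of quadratic differentials invariant under the involution. Hence $Z(t)$ has constant rank seven, and the conormal space $N_t$ of its local image has the basis
$$Q_0=\eta_0\eta_2-\eta_1^2,\qquad Q_1=\eta_0\eta_3-\eta_1\eta_2,\qquad Q_2=\eta_1\eta_3-\eta_2^2 .$$

Let $j=j(F)$ be the largest integer such that all partial derivatives of $F$ of order less than $j$ vanish at all $Z(t)$. The Taylor term of degree $j$ then transforms as a tensor. Its contraction with any vector tangent to the image of $Z(t)$ is zero, because the derivatives of order $j-1$ vanish along that image. So it is an element
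$$D^jF(t)=(\eta_0\wedge\dots\wedge\eta_3)^k\sum_{a+b+c=j}C_{abc}(t)\,Q_0^aQ_1^bQ_2^c$$
of $(\det E_t)^k\otimes\operatorname{Sym}^jN_t$, with holomorphic functions $C_{abc}$ on $\mathcal U$.

We need only the coefficient
$$C=C_{0j0}.$$
It is obtained by evaluating on the tangent vector $\xi$ which assigns to an element of $\operatorname{Sym}^2E_t$ its coefficient of $\eta_0\eta_3$.

**2.1 Lemma.** *The function $C$ is not identically zero. It is homogeneous of degree $10k+5j$.*

*Proof.* A Möbius transformation of $x$ acts on the $\eta_i$, up to a scalar, by the third symmetric power of the standard representation of $\mathrm{SL}(2,\mathbb C)$. It therefore acts on $N_t$ by the second symmetric power. The restriction of $\xi$ to $N_t$ is a non-zero vector of weight zero, that is, a non-degenerate binary quadratic form. The multiples of its translates are dense in $N_t^*$. So $C\equiv0$ would imply $D^jF\equiv0$, contrary to the choice of $j$.

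Replacing $t$ by $\rho t$ multiplies $\eta_i$ by $\rho^{i-4}$. It multiplies their exterior product by $\rho^{-10}$ and $Q_1$ by $\rho^{-5}$. This gives the degree. □

By an *$r$-cluster* we mean a degeneration $\varepsilon\to0$ in which $r$ of the coordinates have the form $t_i=\varepsilon u_i$, the $u_i$ tend to pairwise different limits, and the other $t_i$ tend to pairwise different non-zero limits.

**2.2 Lemma.** *Let $F$ have type $(\alpha,\beta)$.*

1. *Near a general point of a diagonal $t_i=t_l$, one has $C=O(|t_i-t_l|^{2\alpha})$.*
2. *Along a $4$-cluster, $C=O(|\varepsilon|^{k+j+\beta})$.*
3. *Along a $5$-cluster, $C=O(|\varepsilon|^{2k+3j/2})$.*
4. *If $t_i=1+\varepsilon u_i$ for all $i$, and $u$ tends to a point of $\mathcal U$, then $C=O(|\varepsilon|^{10k+4j})$.*

*Proof.* In the first three cases the curve tends to a stable curve. We use the standard description of its periods ([Fa], Chapter III). The vanishing cycles are either zero or equal to $\pm v$ for a single primitive class $v$. In an adapted homology basis, the normalized differentials extend to a frame of the Hodge bundle. If $v$ occurs, then $q$ is a unit times the product of the smoothing parameters of the nodes, the entries of $Z$ other than $z_{11}$ converge, and the lower block converges in $\mathbb H_3$. Otherwise $Z$ converges in $\mathbb H_4$.

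By the Fourier expansion, all partial derivatives of $F|M$ are $O(|q|^{\operatorname{ord}_vF})$. Suppose that $\eta_i'=\varepsilon^{w_i}\eta_i$ is another frame of the extended Hodge bundle. The coefficients of $D^jF$ in this frame satisfy the same estimate. The vector $\xi$ vanishes on all monomials $\eta'_a\eta'_b$ except $\eta_0'\eta_3'$, where its value is $\varepsilon^{w_0+w_3}$. Hence
$$C=O\left(|\varepsilon|^{\,k(w_0+w_1+w_2+w_3)+j(w_0+w_3)}\,|q|^{\operatorname{ord}_vF}\right),\tag{$*$}$$
with the last factor omitted if there is no $v$.

*First case.* The limit has one node. The class $v$ is a root, and $q$ is a unit times $(t_i-t_l)^2$. The $\eta_i$ themselves form a frame.

*Second case.* The limit consists of a curve of genus one, with coordinate $u=x/\varepsilon$, and a curve of genus two, with coordinate $x$. They meet in two nodes, each with parameter $\varepsilon$. The class $v$ is given by the four clustering points, and $q$ is a unit times $\varepsilon^2$.

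In the coordinate $u$, the form $\eta_i$ has size $\varepsilon^{i-1}$. So $\varepsilon\eta_0$ tends to a non-zero holomorphic differential on the first component, and $\eta_2,\eta_3$ tend to a basis on the second. The limit of $\eta_1$ has simple poles with non-zero residues at the nodes. Thus $w=(1,0,0,0)$.

*Third case.* After passing to $\sqrt\varepsilon$, the limit consists of two curves of genus two meeting in one point. In the coordinate $u$, the form $\eta_i$ has size $\varepsilon^{i-3/2}$. So $\varepsilon^{3/2}\eta_0,\ \varepsilon^{1/2}\eta_1$ tend to a basis on one component, and $\eta_2,\eta_3$ to a basis on the other. Thus $w=(3/2,1/2,0,0)$.

In each of these cases $(*)$ gives the assertion.

*Fourth case.* The curves belonging to $t$ and $u$ are isomorphic, and
$$\eta_l(u)=\varepsilon^{4-l}(x-1)^l\,dx/y .$$
So $\bigwedge\eta_l(u)=\varepsilon^{10}\bigwedge\eta_l(t)$. Expressed in the $\eta_l(t)$, the quadric $Q_c(u)$ has coefficients $O(|\varepsilon|^{6-c})$, hence $O(|\varepsilon|^4)$. The functions $C_{abc}(u)$ stay bounded. □

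## 3. Two bounds for the vanishing order

Put $\delta=\prod_{i<l}(t_i-t_l)$. This polynomial has degree $45$.

**3.1 Proposition.** *Let $F$ have type $(\alpha,\beta)$. Then $P=C/\delta^{2\alpha}$ is a non-zero homogeneous polynomial of degree $10k+5j-90\alpha$. Each of its monomials $\prod t_i^{a_i}$ satisfies*
$$\sum_{i\in I}a_i\ \ge\ k+j+\beta-12\alpha\qquad\text{whenever } |I|=4 .$$
*In particular,*
$$j\ge24\alpha+\beta-3k .$$

*Proof.* By 2.2(1), the function $P$ extends over the general points of the diagonals. By Hartogs' theorem it extends to $\mathbb C^{10}$. It is homogeneous, so it is a polynomial.

Along a $4$-cluster $\delta$ has order six, and 2.2(2) gives the inequality for the exponents. Averaging over all $I$, we get
$$\tfrac25(10k+5j-90\alpha)\ge k+j+\beta-12\alpha .$$
This is the last assertion. □

For example, Schottky's form has weight eight and type $(1,2)$. It vanishes to order two along the hyperelliptic locus, so the bound is attained.

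The opposite bound needs no condition at the cusps.

**3.2 Proposition.** *One always has $j\le2k$.*

*Proof.* By 3.1 with $\alpha=\beta=0$, the function $C$ is a polynomial. Consider the partial fraction expansion
$$\frac{x^4}{f(x)}=\sum_{i=1}^{10}\frac{r_i}{x-t_i},\qquad r_i=\frac{t_i^4}{f'(t_i)} .$$
The $r_i$ are homogeneous of degree $-5$, and their sum is zero. Let $\mathcal U^*\subset\mathcal U$ be the set where all $t_i\ne0$. The residues define a morphism
$$\mathcal U^*/\mathbb C^*\longrightarrow P^8 .$$
Its source has dimension nine, so every component of every fibre has positive dimension.

No sum $\sum_{i\in I}r_i$ over a proper non-empty subset vanishes identically, since it has a pole along $t_i=t_l$ for $i\in I$, $l\notin I$. Choose $t^0\in\mathcal U^*$ at which all these sums and $C$ are non-zero, and put $\rho_i=r_i(t^0)$. Take an irreducible curve through $t^0$ in its fibre, and let $B$ be the smooth projective model of this curve.

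Let $\tau$ be a local parameter at a point of $B$. We represent the curve near this point by holomorphic functions $t_i(\tau)$ which do not all vanish at $\tau=0$.

*Claim.* One of the following holds.

- (a) $t(0)\in\mathcal U^*$.
- (b) After rescaling, $t_i=1+\tau^au_i(\tau)$ with $a>0$ and $u(0)\in\mathcal U$.
- (c) $t(\tau)$ is a $5$-cluster with $\varepsilon=\tau^a$, $a>0$, and the five $u_i(0)$ are non-zero.

*Proof of the Claim.* Along the curve we have
$$\frac{x^4}{f(x)}=c(\tau)\sum_l\frac{\rho_l}{x-t_l(\tau)}$$
for a non-zero meromorphic function $c$. Fix an index $i$ and a real number $s>0$ which is not an integer. Put
$$I=\{l;\ \operatorname{ord}(t_l-t_i)>s\},$$
and let $e=1$ if $\operatorname{ord}t_i>s$, and $e=0$ otherwise. Assume that $I$ is not the set of all indices.

Substitute $x=t_i+\tau^s$ with small $\tau>0$. The right side has order $\operatorname{ord}c-s$, because $\sum_{l\in I}\rho_l\ne0$. As $s$ varies between two consecutive integers, the left side has order $(4e-|I|)s+\text{const}$. Comparing the slopes gives
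$$|I|=4e+1 .$$

Suppose first that all $t_i(0)\neq0$. Then $e=0$, so every $I$ consists of one index or of all ten. Hence all differences $t_i-t_l$ have the same order. This gives (a) or (b).

Otherwise take $i$ such that $a=\operatorname{ord}t_i>0$ is maximal. For $0<s<a$ the set $I=\{l;\ \operatorname{ord}t_l>s\}$ is proper, so it has five elements. Thus five of the $t_l$ have order $a$ and five have order zero. If two of them with the same order $b$ had a difference of larger order, then $s=b+1/2$ would give a proper set $I$ with $e=0$ and $|I|\ge2$. This is impossible, so (c) holds. The Claim is proved.

Now assume $j>2k$. By 2.1 the function
$$\Phi=\frac{C^{36}}{\delta^{8k+5j}\,r_1^{9j}}$$
is homogeneous of degree zero. It defines a rational function on $B$ which does not vanish over $t^0$. It is regular at the points of type (a).

At a point of type (b), $\delta$ has order $45a$ and $r_1$ has order $-9a$. By 2.2(4),
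$$\operatorname{ord}\Phi\ \ge\ a\bigl(36(10k+4j)-45(8k+5j)+81j\bigr)=0 .$$
At a point of type (c), $\delta$ has order $10a$ and $r_1$ has order zero. By 2.2(3),
$$\operatorname{ord}\Phi\ \ge\ a\bigl(36(2k+3j/2)-10(8k+5j)\bigr)=4a(j-2k)>0 .$$

Points of type (c) exist, since some ratio $t_i/t_1$ is non-constant on $B$ and therefore has a zero. So $\Phi$ is a regular function on a projective curve which has a zero but is not identically zero. This is a contradiction. □

**3.3 Theorem.** *A non-zero modular form of weight $k$ and type $(\alpha,\beta)$ for $\Gamma_4^h$ satisfies*
$$24\alpha+\beta\le5k .$$
*The forms of weight $5m$ and type $(m,m)$ are exactly the constant multiples of $T^m$.*

*Proof.* The inequality follows from 3.1 and 3.2.

If $k=5m$ and $\alpha=\beta=m$, the two bounds give $j=10m$. Then $P$ has degree $10m$, and in each of its monomials any four exponents have sum at least $4m$. The average of these sums is exactly $4m$. So they all equal $4m$, and all exponents equal $m$. Hence $C$ is a constant multiple of $\delta^{2m}(t_1\cdots t_{10})^m$.

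By 2.1 the linear map $F\mapsto C$ is injective on the space in question. This space therefore has dimension at most one, and it contains $T^m$ by 1.3. □

To obtain a minimal model we need slightly more.

**3.4 Lemma.** *For fixed $c\ge0$, the dimension of the space of modular forms of weight $5m+c$ and type $(m,m)$ is bounded independently of $m$.*

*Proof.* We filter the space by $j$. By 3.1 and 3.2, only the values
$$10m-3c\le j\le10m+2c$$
occur. On each graded piece, the map $F\mapsto C/\delta^{2m}$ is injective.

Write the exponents of a monomial in its image as $a_i=m+b_i$. By 3.1, we have $\sum b_i\le20c$, and any four of the $b_i$ have sum at least $-2c$. By averaging, any nine have sum at least $-9c/2$. This gives $b_i\le25c$, and then $b_i\ge-77c$. So the number of possible monomials is bounded in terms of $c$. □

## 4. The Calabi–Yau model

Let $\pi:\tilde X\to X^*$ be a projective desingularization of the Satake compactification of $X_4$. We write $dZ=\bigwedge_{a\le b}dz_{ab}$. The group $\Gamma_4^h/\pm1$ acts freely outside an analytic subset of $\mathbb H_4$ of codimension at least two. We may regard the quotient $X^0$ of the free locus as an open subset of $\tilde X$.

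For sufficiently divisible $c>0$, the modular forms of weight $c$ are the sections of a very ample line bundle $L_c$ on $X^*$. We put $L_0=\mathcal O$.

**4.1 Lemma.** *The space $H^0(\tilde X,\omega_{\tilde X}^m\otimes\pi^*L_c)$ embeds into the space of modular forms of weight $5m+c$ and type $(m,m)$.*

*Proof.* Over $X^0$, a section has the form $F(dZ)^m$. By Hartogs' theorem, $F$ is a modular form of weight $5m+c$.

For a primitive $v$, put $w=q$ if $v$ is a root and $w=q^{1/2}$ otherwise. By 1.1, the coordinate $w$ and the other nine entries of $Z$ define a map from a punctured polydisc to $X_4$. It extends holomorphically as a map to $X^*$, hence meromorphically as a map to $\tilde X$. The pull-back of our section is therefore holomorphic along $w=0$. A local generator of $L_c$ is given by a modular form, which is holomorphic in $w$. Since $dz_{11}$ is a constant multiple of $dw/w$, the function $F|M$ is divisible by $w^m$. □

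**4.2 Proposition.** *All plurigenera of $\tilde X$ equal one, and $\tilde X$ has numerical Kodaira dimension zero.*

*Proof.* Since $T$ is a cusp form, $T\,dZ$ is square integrable on $X^0$. So it extends holomorphically to $\tilde X$ (see [Fr]). The first assertion follows from 4.1 and 3.3.

The second assertion means that $K_{\tilde X}$ is pseudo-effective and that $h^0(mK_{\tilde X}+A)$ is bounded in $m$ for every ample $A$. The bundles $\pi^*L_c$ with $c>0$ are big, so $\pi^*L_c(-A)$ has a non-zero section for a suitable $c$. Now apply 4.1 and 3.4. □

**4.3 Lemma.** *The manifold $\tilde X$ is simply connected.*

*Proof.* The group $\pi_1(X^0)=\Gamma_4^h/\pm1$ maps onto $\pi_1(\tilde X)$. Each generator in 1.1 is represented, up to conjugation, by a small loop in a general punctured $w$-disc as in 4.1. The map of this punctured disc to $\tilde X$ extends over the centre, so the loop is contractible in $\tilde X$. □

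We use two known results.

**(A)** (Druel [Dr], Gongyo [Go]) *A smooth complex projective variety of numerical Kodaira dimension zero is birational to a projective variety with $\mathbb Q$-factorial terminal singularities and numerically trivial canonical class.*

**(B)** (Weissauer [We]) *A holomorphic $p$-form on $\mathbb H_n$ which is invariant under a congruence subgroup vanishes, unless $p=\nu n-\nu(\nu-1)/2$ for some $0\le\nu\le n$.*

*Proof of the Theorem.* By 4.2 we can apply (A) to $\tilde X$. Let $Y$ be the resulting model. The divisor of $T\,dZ$ on $Y$ is effective and numerically trivial, so it is zero. Hence $\omega_Y\cong\mathcal O_Y$. A desingularization of $Y$ is simply connected by 4.3, and therefore so is $Y$.

Terminal singularities are rational, and in particular Cohen–Macaulay. Hodge symmetry and Serre duality give
$$h^0(\tilde X,\Omega^p)=h^p(Y,\mathcal O_Y)=h^{10-p}(Y,\mathcal O_Y)=h^0(\tilde X,\Omega^{10-p}).$$
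By (B), this number can be non-zero only if both $p$ and $10-p$ belong to $\{0,4,7,9,10\}$. This leaves $p=0$ and $p=10$. □

## 5. The other genera

For $n\le2$, the group $\Gamma_n^h$ is the full modular group and $X_n$ is rational. For $n=3$ it is the stabilizer of an even characteristic. So $X_3$ is birational to the moduli space of plane quartics with an even theta characteristic. By Hesse's determinantal representation, this space is dominated by the space of nets of quadrics in $P^3$. For $n\ge7$, the variety $X_n$ is a finite cover of $\mathcal A_n$, which is of general type.

It remains to treat $n=5,6$. We follow the method of Tai [Ta] and Freitag [Fr]. The first lemma is Tai's inequality, in the form we need. The fractional part is denoted by $\{\cdot\}$.

**5.1 Lemma.** *Let $n=5$ or $6$, and let $s_1,\dots,s_n\in\mathbb Q/\mathbb Z$ be such that the $2n$ numbers $e^{\pm2\pi is_a}$ are the roots of a rational polynomial. Unless the $s_a$ are all $0$ or all $1/2$,*
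$$A:=\sum_{a\le b}\{s_a+s_b\}\ge1 .$$

*Proof.* Suppose that a denominator $d$ with $h=\varphi(d)/2\ge2$ occurs. Then the $s_a$ include a system of $h$ representatives, modulo sign, of the reduced fractions with denominator $d$. Put $u=1/d$ for odd $d$ and $u=2/d$ for even $d$. For fixed $a$, the $h$ numbers $\{s_a+s_b\}$ formed from this system are different positive multiples of $u$. Hence
$$A\ge u\bigl(h^2(h+1)+2h\bigr)/4 .$$
This suffices for $h=3$, where $u\ge1/9$, and for $4\le h\le6$, where $u\ge1/21$. For $h=2$ we have $d=5,8,10,12$. The smallest possible contributions of such a system are then $6/5,\ 5/4,\ 6/5,\ 1$.

Otherwise all denominators are $1,2,3,4$ or $6$. Let $r$ of the $s_a$ be different from $0$ and $1/2$. Each of them contributes at least $1/3$ with itself, and at least $1/6$ with each of the remaining $n-r$. This suffices if $r\ge1$. If $r=0$, both $0$ and $1/2$ occur, and $A\ge(n-1)/2$. □

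**5.2 Lemma.** *Let $n=5$ or $6$, and let $F$ be a modular form of weight $(n+1)m$ for $\Gamma_n^h$. Assume that*
$$\operatorname{tr}(RS)\ge m$$
*whenever $M\in\mathrm{Sp}(n,\mathbb Z)$, $R$ is a Fourier exponent of $F|M$, and $S\ne0$ is an integral positive semidefinite matrix whose translation lies in $M^{-1}\Gamma_n^hM$. Then $F(dZ)^m$ is holomorphic on a smooth projective model of $X_n$.*

*Proof.* Take a smooth compactification of the quotient of the free locus. Choose coordinates $(w,w')$ at a general point of a boundary divisor $w=0$. The punctured neighbourhood has a multivalued lift $Z$ to $\mathbb H_n$, with monodromy $\pm\gamma\in\Gamma_n^h$.

By the monodromy and nilpotent orbit theorems [Sch], some power $\gamma^e$ is, in a suitable integral symplectic basis, the translation by a matrix $S\ge0$. Moreover, with $w=\tau^e$,
$$Z=\frac{\log\tau}{2\pi i}\,S+Z_0(\tau,w'),$$
where $Z_0$ is holomorphic at $\tau=0$. The function $F(Z)$ is holomorphic in $(\tau,w')$, and the $dz_{ab}$ have at most logarithmic poles. Write
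$$F(dZ)^m=\Psi\cdot\left(\frac{dw}{w}\wedge dw'\right)^m.$$
We must show that $\Psi=O(|w|^m)$.

If $\gamma$ or $-\gamma$ is unipotent, we can take $e=1$. For $S=0$ the map $Z$ is holomorphic, and there is nothing to prove. For $S\neq0$ the assumption gives $F(Z)=O(|w|^m)$.

Otherwise consider the action of the deck transformation $\tau\mapsto e^{2\pi i/e}\tau$ on the extended Hodge bundle. Choose a frame of eigenvectors, with eigenvalues $e^{2\pi is_a}$. These numbers and their inverses are the eigenvalues of $\gamma$, so 5.1 applies.

In this frame, the entries of the matrix $(dz_{ab})$ are logarithmic one-forms with eigenvalues $e^{2\pi i(s_a+s_b)}$. The basis $dw/w,\ dw'$ is invariant. So the coefficients of these entries are $O(|w|^{\{s_a+s_b\}})$. Hence $\Psi=O(|w|^{mA})$, and $A\ge1$. □

*Proof of the Supplement.* Let $R$ be a Fourier exponent of $G_n|M$, and let $S$ be as in 5.2. By 1.2, the form $R$ has minimum at least $\mu$ on non-zero integral vectors, where $\mu=30/8$ for $n=5$ and $\mu=22$ for $n=6$. Put $\nu=46/8$ and $\nu=29$ respectively. In both cases $\sqrt3\,\mu>\nu$. We claim that $\operatorname{tr}(RS)\ge\nu$.

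If $S$ has rank one, then $S=l\,x\,{}^tx$ with $x$ primitive. For $l=1$, the corresponding vector is a root by 1.1, and 1.2 gives the claim. For $l\ge2$, the trace is at least $2\mu$.

If $S$ has rank $r\ge2$, we can assume that it is concentrated in the upper $r\times r$ block, whose determinant is at least one. The inequality of arithmetic and geometric means gives
$$\operatorname{tr}(RS)\ge r\mu/\gamma_r\ge\sqrt3\,\mu .$$
Here $\gamma_r$ is Hermite's constant; we have used $\gamma_2=2/\sqrt3$ and $\gamma_r<\sqrt3$ for $r\le6$. This proves the claim.

Now let $m=8l\nu$. By 5.2, the form $G_n^{8l}H\,(dZ)^m$ is pluricanonical for every modular form $H$ of weight
$$8l\bigl((n+1)\nu-\operatorname{weight}G_n\bigr).$$
This weight is $12l$ for $n=5$ and $168l$ for $n=6$. The dimension of the space of such $H$ grows like $l^{\dim X_n}$. So $X_5$ and $X_6$ are of general type. □
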